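\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nfold}{\textsc{n-fold}}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\lcm}{lcm}

\title{A Short Proof that 4-Block Integer Programming is in FPT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A 4-block integer program falls apart into small independent programs once a few variables and constraints are deleted. Kouteck\'y, Lassota, and Ligthart [arXiv 2609.26746] and, independently, Jansen, Ohnesorge, and Wambsganz [arXiv 2609.23711] recently showed that these programs are fixed-parameter tractable. Both proofs need the value function of an $n$-fold program to be convex on residue classes. They reach this through the integer decomposition property of dilated polyhedra, midpoint convexity, and a theorem on lattice simplices.

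We prove the convexity directly. Given solutions whose right-hand sides average to a target, we correct the right-hand sides one row at a time, using exchanges found by the pigeonhole principle. The only structural input is the standard bound on Graver elements. This gives the theorem of Kouteck\'y, Lassota, and Ligthart in full: separable convex objectives given by a comparison oracle, arbitrary coefficients in the global columns, and near-linear time. The dependence on the parameters improves slightly.
\end{abstract}

\section{Introduction}

Integer programs (IPs) of the form
\begin{equation}
    \label{eq:ip}
    \min\{f(x)\mid Ax=b,\ l\le x\le u,\ x\text{ integral}\}
\end{equation}
are NP-hard to solve, but block structure in $A$ can make them tractable. Two such structures are the \emph{$n$-fold} matrices $E$ and the \emph{4-block} matrices $A$:
\begin{equation}
    \label{eq:matrices}
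    E=\begin{bmatrix}
        B_1&\cdots&B_n\\
        D_1&&\\
        &\ddots&\\
        &&D_n
    \end{bmatrix},
    \qquad
    A=[C,E]=\begin{bmatrix}
        A_0&B_1&\cdots&B_n\\
        C_1&D_1&&\\
        \vdots&&\ddots&\\
        C_n&&&D_n
    \end{bmatrix}.
\end{equation}
The $r$ rows through the $B_i$ and the $p$ columns of $C$ are called \emph{global}. The $s$ rows through $D_i$ are the \emph{local} rows of block $i$. We write $\nfold(r,s,\Delta)$ for the class of integer matrices $E$ of this shape with entries at most $\Delta$ in absolute value. The number of blocks and their widths are arbitrary.

The $n$-fold case has been known to be fixed-parameter tractable (FPT) since~\cite{HOR}. For 4-block IPs, the first algorithm~\cite{HKW} had the parameters in the exponent of $n$. Whether this could be avoided stayed open until Jansen, Ohnesorge, and Wambsganz~\cite{JOW} and Kouteck\'y, Lassota, and Ligthart~\cite{KLL} gave FPT algorithms, both built on work of Ligthart~\cite{Lig}. In this paper, we replace the structural theory behind these algorithms by two short lemmas.

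\subsection*{Our contribution}

A function is \emph{separable convex} if it is a sum of convex functions of the individual coordinates. Throughout, $p,r,s,t,\Delta$ are positive integers, $[K]=\{1,\dots,K\}$, and logarithms in running times are taken to be at least $1$. Our structural result is the following.

\begin{restatable}{lemma}{lemmaaveraging}
    \label{lemma:averaging}
    There is a positive integer $M=2^{\O((r+s)\Delta)^{r(s+1)}}$, depending only on $r,s,\Delta$, with the following property. Let $E\in\nfold(r,s,\Delta)$ be an $m\times N$ matrix and let $\varphi\colon\R^N\to\R\cup\{\infty\}$ be separable convex. Suppose that $b\in\Z^m$ and $x^1,\dots,x^K\in\Z^N$ satisfy
    \[
        Ex^j\equiv b\pmod M\quad\text{for all }j\in[K],\qquad\text{and}\qquad\frac1K\sum_{j\in[K]}Ex^j=b.
    \]
    Then some $x\in\Z^N$ satisfies $Ex=b$ and $\varphi(x)\le\frac1K\sum_{j\in[K]}\varphi(x^j)$.
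\end{restatable}

In other words, the \emph{value function} $b\mapsto\min\{\varphi(x)\mid Ex=b,\ x\in\Z^N\}$ obeys Jensen's inequality on each residue class modulo $M$.

The proof removes the errors $Ex^j-b$ one row at a time. Within one row the errors are numbers that sum to zero, so a vector with a surplus can always pass part of it to a vector with a deficit. Such an exchange disturbs later rows, but it can be chosen to keep their errors divisible by a smaller modulus. We treat the local rows first. Then different blocks interact only in the global rows, where they all preserve the same congruences. Hence $r+s$ moduli suffice, however many blocks there are.

Together with two published algorithms, one for fixed dimension and one for $n$-fold IPs, Lemma~\ref{lemma:averaging} yields the main theorem of~\cite{KLL}.

\begin{restatable}{theorem}{thmfourblock}
    \label{thm:4-block}
    Let $A=[C,E]$, where $E\in\nfold(r,s,\Delta)$ has $n$ blocks of width $t$ and $C$ is any integer matrix with $p$ columns. Let $b,l,u$ be integer vectors, and let $f\colon\R^{p+tn}\to\R$ be a separable convex function given by a comparison oracle on $\Z^{p+tn}$. Then one can find an optimal solution of (\ref{eq:ip}), or decide that it is infeasible, in time
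    \[
        2^{\O((r+s)\Delta)^{r(s+1)}\cdot p+\O(p^2\log p)}\cdot tn\log^{\O(1)}(tn)\cdot\log^{\O(1)}\|u-l\|_\infty.
    \]
\end{restatable}

As in~\cite{KLL}, time counts arithmetic operations and oracle queries. The bound proved there has the exponent $r(r+s)$ in place of our $r(s+1)\le r(r+s)$.

\subsection*{Related work}

The exponent of $n$ in~\cite{HKW} was lowered in~\cite{CKXS,OPW,LL}. The idea of guessing the residues of the global variables is due to Cslovjecsek, Kouteck\'y, Lassota, Pilipczuk, and Polak~\cite{CKLPP}, and was developed by Eisenbrand and Rothvoss~\cite{ER}.

The two FPT proofs known to us~\cite{JOW,KLL} obtain convexity in the same four steps:
\begin{enumerate}
    \item polyhedra defined by few equations with small coefficients have the integer decomposition property after a bounded dilation~\cite{Lig};
    \item this extends to polyhedra defined by $n$-fold matrices~\cite[Corollary 12]{Lig};
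    \item hence $n$-fold value functions are midpoint convex on residue classes~\cite{Lig};
    \item by a theorem of Powers and Reznick on lattice simplices~\cite{PR} and a maximum principle, a finite midpoint convex function in bounded dimension is convex on a coarser lattice~\cite{JOW,KLL}.
\end{enumerate}
Section~\ref{sec:convexity} replaces all four steps and uses none of them. Its conclusion is also stronger: the right-hand sides need not lie in a subspace of bounded dimension, $M$ does not depend on $p$, and the value function may take the value $\infty$.

We use no result of~\cite{JOW,KLL,Lig}, but we take two ideas from Ligthart~\cite{Lig}. The first is to prove Jensen's inequality by conformal exchanges between pairs of solutions. He combines such exchanges with the integer decomposition property and Graver bases, and obtains the analogue of Lemma~\ref{lemma:averaging} for general matrices, with a modulus that grows with the number of rows. What we add is the order of the exchanges and the row-dependent moduli, which make $M$ independent of $n$. The second idea is the design of the algorithm in Section~\ref{sec:algorithm}: penalize infeasibility, and minimize the resulting value function on each residue class with the algorithms of~\cite{VGZC,HKLV}. We include a full proof of this reduction.

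\section{Convexity of \texorpdfstring{$n$}{n}-fold value functions on residue classes}
\label{sec:convexity}

We first recall some standard notions. A vector $w$ is \emph{conformal} to $v$, written $w\sqsubseteq v$, if each $w_k$ lies between $0$ and $v_k$. If $w\sqsubseteq x-x'$, then $x_k-w_k$ and $x'_k+w_k$ lie between $x_k$ and $x'_k$ and have the same sum as these two numbers. So every separable convex $\varphi$ satisfies
\begin{equation}
    \label{eq:exchange}
    \varphi(x-w)+\varphi(x'+w)\le\varphi(x)+\varphi(x').
\end{equation}
The \emph{Graver elements} of a matrix are its $\sqsubseteq$-minimal nonzero integer kernel vectors. By repeated subtraction, every integer kernel vector $v$ is a sum of Graver elements conformal to $v$, with repetitions allowed. Every subsum is then conformal to $v$ as well.

\begin{lemma}[Eisenbrand, Hunkenschr\"oder, and Klein {\cite[Lemmas 2 and 3]{EHK}}]
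    \label{lemma:graver}
    Let $r'\ge0$ and $G=(2s\Delta+1)^s$. Every Graver element $g$ of a matrix in $\nfold(r',s,\Delta)$ satisfies $\|g\|_1\le G(2r'\Delta G+1)^{r'}$.
\end{lemma}

With this $G$, we set
\[
    H=(2r\Delta G)^r,\qquad L=\lcm(1,\dots,H),\qquad T=(2H+1)^{r+s},\qquad q=TL,\qquad M=q^{r+s}.
\]
Since $L\le3^H$~\cite{Han}, we have $\log M=\O((r+s)^2H)$. Moreover, $H\le(2(r+s)\Delta)^{r(s+1)}$ and $r+s\le2^{r(s+1)}$, so $M$ has the size claimed in Lemma~\ref{lemma:averaging}.

Fix an $m\times N$ matrix $E\in\nfold(r,s,\Delta)$, and number its rows so that \emph{the global rows come last}. A \emph{successor} of row $i$ is a later row that is global or is a local row of the same block as $i$. Let $d_i$ be the number of successors of row $i$, and give this row the modulus
\[
    \mu_i=q^{d_i+1}.
\]
As $d_i<r+s$, each $\mu_i$ divides $M$. If $k$ is a successor of $i$, then $d_k<d_i$, so $\mu_k$ divides $q^{d_i}$.

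The next lemma supplies the exchanges. It moves exactly $\mu_i$ in row $i$, leaves the earlier rows alone, and respects the moduli of the later rows.

\begin{lemma}
    \label{lemma:step}
    Let $i\in[m]$ and $v\in\Z^N$ be such that $(Ev)_k=0$ for $k<i$ and $(Ev)_i\ge2\mu_i$. Then there is an integer vector $w\sqsubseteq v$ with
    \[
        (Ew)_k=0\ \text{ for }k<i,\qquad(Ew)_i=\mu_i,\qquad(Ew)_k\equiv0\pmod{\mu_k}\ \text{ for }k>i.
    \]
\end{lemma}

\begin{proof}
    Let $E'$ be $E$ with rows $i,\dots,m$ set to zero. Then $E'v=0$, so $v$ is a sum of Graver elements $g\sqsubseteq v$ of $E'$. The last global row of $E'$ is zero, so Lemma~\ref{lemma:graver} applies with $r'=r-1$ and gives $\|Eg\|_\infty\le\Delta\|g\|_1\le H$. Call $Eg$ the \emph{type} of the summand $g$, and $(Eg)_i$ its \emph{weight}. Keep only the summands of positive weight. Their total weight is at least $2\mu_i$, and
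    \begin{equation}
        \label{eq:support}
        \text{their types vanish outside row $i$ and its successors.}
    \end{equation}
    Indeed, if row $i$ is global, then (\ref{eq:support}) just says that $E'g=0$. If row $i$ is local, then all global rows of $E'$ are zero, so by minimality $g$ is supported on a single block. This is the block of row $i$, because $(Eg)_i\ne0$. Together with $E'g=0$, this gives (\ref{eq:support}). In particular, there are at most $(2H+1)^{r+s}=T$ types.

    Let $\beta=Lq^{d_i}$, so that $\mu_i=T\beta$. A \emph{bundle} is a group of summands of one type with total weight $\beta$. For a type of weight $c\in[H]$, a bundle consists of $\beta/c$ summands, and this number is an integer multiple of $q^{d_i}$ because $c$ divides $L$. Form disjoint bundles for as long as possible. Each type has weight less than $\beta$ left over, so the total weight left over is less than $T\beta$. We started with weight at least $2T\beta$, so we have formed at least $T$ bundles.

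    Let $w$ be the sum of the summands in $T$ of these bundles. Then $w\sqsubseteq v$ and $(Ew)_i=T\beta=\mu_i$. Every entry of $Ew$ is divisible by $q^{d_i}$, so $\mu_k$ divides $(Ew)_k$ for each successor $k$ of $i$. By (\ref{eq:support}), the remaining entries of $Ew$ are zero.
\end{proof}

\lemmaaveraging*

\begin{proof}
    The errors $e^j=Ex^j-b$ satisfy
    \begin{equation}
        \label{eq:invariant}
        \sum_{j\in[K]}e^j=0\qquad\text{and}\qquad e^j_k\equiv0\pmod{\mu_k}\quad\text{for all }j\in[K],\ k\in[m].
    \end{equation}
    Suppose that they are not all zero, and let $i$ be the first row in which some error is nonzero. By (\ref{eq:invariant}), there are $j,j'$ with $e^j_i\ge\mu_i$ and $e^{j'}_i\le-\mu_i$. Apply Lemma~\ref{lemma:step} to $v=x^j-x^{j'}$, and replace $x^j$ and $x^{j'}$ by $x^j-w$ and $x^{j'}+w$. This preserves (\ref{eq:invariant}), keeps the errors zero in the rows before $i$, and lowers the sum of the absolute errors in row $i$ by $2\mu_i$. By (\ref{eq:exchange}), it does not increase $\varphi(x^1)+\dots+\varphi(x^K)$.

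    Finitely many such steps clear row $i$, and then each later row in turn. At the end, all $K$ vectors solve $Ex=b$. Take one with the smallest value of $\varphi$.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

We use the same two subroutines as~\cite{Lig,KLL}. For $V\subseteq\Z^p$, a function $\psi\colon V\to\R$ is \emph{discrete convic} if $\psi(v)\le\psi(v')$ holds whenever $v,v',v^1,\dots,v^k\in V$ satisfy
\begin{equation}
    \label{eq:convic}
    v'=v+\sum_{j\in[k]}\lambda_j(v-v^j)\qquad\text{with }\lambda_j\ge0\text{ and }\psi(v^j)\le\psi(v)\text{ for all }j\in[k].
\end{equation}

\begin{lemma}[Veselov, Gribanov, Zolotykh, and Chirkov {\cite[Theorem 1]{VGZC}}]
    \label{lemma:convic}
    A discrete convic function on $\{v\in\Z^p:\|v\|_2\le\rho\}$, given by a comparison oracle, can be minimized in time $2^{\O(p^2\log p)}\log^{\O(1)}\rho$.
\end{lemma}

\begin{lemma}[Hunkenschr\"oder, Kouteck\'y, Levin, and Vu {\cite[Theorem 2]{HKLV}}]
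    \label{lemma:n-fold}
    Consider an IP with $N$ variables, each bounded to an interval of length at most $W$, a constraint matrix in $\nfold(r,s,\Delta)$, and a real-valued separable convex objective given by a comparison oracle on $\Z^N$. Given a feasible solution, an optimal one can be found in time $(2rs\Delta)^{\O(rs(r+s))}\cdot N\log N\cdot\log W$.
\end{lemma}

Lemma~\ref{lemma:n-fold} is the $n$-fold case of the dual treedepth algorithm of~\cite{HKLV}, with the parameter dependence written out as in~\cite{KLL}.

\thmfourblock*

\begin{proof}
    We may assume that $l\le u$. Split off the $p$ global coordinates by writing $x=(y,z)$, $l=(l_0,\hat l)$, $u=(u_0,\hat u)$, and $f(y,z)=f_0(y)+\hat f(z)$. Let $R=\max\{2,\|u-l\|_\infty\}$ and
    \begin{align*}
        V&=\{v\in\Z^p:\|v\|_2\le pR\},&Y&=l_0+\{0,\dots,M-1\}^p+MV,\\
        Z&=\{z\in\Z^{tn}:\hat l\le z\le\hat u\}.
    \end{align*}
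    The finite set $Y\times Z$ contains every feasible solution.

    \medskip\noindent\emph{Penalty.}
    Let $\delta(y)$ be the $\ell_1$-distance from $y$ to the box $[l_0,u_0]$. On $Y\times Z$, the violation
    \[
        \nu(y,z)=\delta(y)+\|b-Cy-Ez\|_1
    \]
    is a nonnegative integer, and it is zero exactly at the feasible solutions. Fix a number $\alpha>\max_{Y\times Z}f-\min_{Y\times Z}f$. Then $f+\alpha\nu$ orders $Y\times Z$ lexicographically, first by $\nu$ and then by $f$, so we can compare its values without knowing $\alpha$. A minimizer is an optimal solution if its violation is zero, and otherwise the IP is infeasible. It therefore suffices to minimize
    \[
        F(y)=\min_{z\in Z}\bigl(f(y,z)+\alpha\nu(y,z)\bigr)
    \]
    over $y\in Y$, and to find a $z$ that attains the inner minimum.

    \medskip\noindent\emph{Convexity.}
    Let $\varphi(z,\sigma)=\hat f(z)+\alpha\|\sigma\|_1$ if $\hat l\le z\le\hat u$, and $\varphi(z,\sigma)=\infty$ otherwise. This function is separable convex, and
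    \[
        F(y)=f_0(y)+\alpha\delta(y)+\min\{\varphi(z,\sigma)\mid Ez+\sigma=b-Cy,\ z,\sigma\text{ integral}\}.
    \]
    Suppose that $y\in Y$ is the average of $y^1,\dots,y^K\in Y$, all congruent to $y$ modulo $M$. Since $C$ is integral, the vectors $b-Cy^j$ are congruent to their average $b-Cy$. Up to the order of its columns, $[E,I]$ lies in $\nfold(r,s,\Delta)$. So Lemma~\ref{lemma:averaging}, applied to minimizers for $y^1,\dots,y^K$, and the convexity of $f_0+\alpha\delta$ give
    \begin{equation}
        \label{eq:jensen}
        F(y)\le\frac1K\sum_{j\in[K]}F(y^j).
    \end{equation}
    It follows that $\psi(v)=F(a+Mv)$ is discrete convic on $V$ for each $a\in l_0+\{0,\dots,M-1\}^p$. Indeed, the points in (\ref{eq:convic}) are integral, so the $\lambda_j$ can be chosen rational, say $\lambda_j=n_j/n_0$ with integers $n_j\ge0$ and $n_0\ge1$. Then $v$ is the average of $n_0$ copies of $v'$ and $n_j$ copies of each $v^j$, and (\ref{eq:jensen}) yields
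    \[
        n_0\bigl(\psi(v')-\psi(v)\bigr)\ge\sum_{j\in[k]}n_j\bigl(\psi(v)-\psi(v^j)\bigr)\ge0.
    \]
    We run Lemma~\ref{lemma:convic} for each of the $M^p$ choices of $a$ and keep the best result.

    \medskip\noindent\emph{Comparisons.}
    To compare two values of $F$, it suffices to find, for a given $y\in Y$, a point $z\in Z$ that attains $F(y)$. Consider the integer system
    \[
        Ez+\sigma^+-\sigma^-=b-Cy,\qquad\mathbf1^\top(\sigma^++\sigma^-)-\tau=0,\qquad z\in Z,\quad\sigma^+,\sigma^-\ge0.
    \]
    It has $\O((r+s)tn)$ variables, and its matrix lies in $\nfold(r+1,s,\Delta)$ up to reordering. Every solution has $\tau\ge\|b-Cy-Ez\|_1$. Each $z\in Z$ extends to a solution with equality, by taking for $\sigma^+$ and $\sigma^-$ the positive and negative parts of $b-Cy-Ez$.

    Start from this extension of $z=\hat l$, and confine $\sigma^+,\sigma^-,\tau$ to within $(r+s)\Delta tnR$ of their starting values. This number bounds $\|E(z-\hat l)\|_1$ on $Z$, so none of the extensions is lost. Now apply Lemma~\ref{lemma:n-fold} twice: first minimize $\tau$, and then fix $\tau$ at its minimum and minimize $f(y,\cdot)$. The resulting $z$ minimizes $(\nu(y,z),f(y,z))$ lexicographically, so it attains $F(y)$.

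    \medskip\noindent\emph{Running time.}
    By Lemma~\ref{lemma:n-fold}, one comparison takes time
    \[
        2^{\O((r+s)^4\Delta)}\cdot p\cdot tn\log^2(tn)\cdot\log R,
    \]
    including the computation of $Cy$ and $\nu$. The calls to Lemma~\ref{lemma:convic} use $M^p\cdot2^{\O(p^2\log p)}\log^{\O(1)}R$ comparisons and other operations in total, and computing $M$ takes $\O(H\log H)$ operations. Both $M$ and $2^{\O((r+s)^4\Delta)}$ are at most $2^{\O((r+s)\Delta)^{r(s+1)}}$, which gives the stated bound.
\end{proof}

\subsection{Other implications}

The argument also applies to tree-fold matrices. Suppose that $E$ has dual treedepth at most $d$. This means that its rows are the nodes of a rooted forest with at most $d$ levels, and that the support of each column lies on a path from a root to a leaf. The Graver elements of such matrices have $\ell_1$-norm bounded by a computable function of $d$ and $\Delta$~\cite{KPW}. Let $H$ be $\Delta$ times this bound, and replace $r+s$ by $d$ in the definitions of $T$ and $M$. Number each row before its proper ancestors, and take these as its successors.

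Only (\ref{eq:support}) needs checking. Let $J$ be the set of columns of $E$ whose support meets the subtree rooted at row $i$. No row of $E'$ has nonzero entries both inside and outside $J$. So a summand of positive weight is supported on $J$, and its type vanishes outside $i$ and the ancestors of $i$. Hence Lemma~\ref{lemma:averaging} holds with $M$ depending only on $d$ and $\Delta$. The algorithm of~\cite{HKLV} covers these matrices, so Section~\ref{sec:algorithm} also recovers the result of~\cite{KLL} that (\ref{eq:ip}) with $A=[C,E]$ is FPT in $p$, $d$, and $\Delta$. We do not reprove the separate result of~\cite{KLL} for primal treedepth.

\section*{AI Statement}

This paper, including its proofs, was written by Claude, an AI model.

\end{document}
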